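\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\UU}{\mathbb U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\xv}{\mathbf x}
\newcommand{\yv}{\mathbf y}
\newcommand{\HFKR}{\mathit{HFKR}}
\newcommand{\HFLR}{\mathit{HFLR}}
\newcommand{\CFKR}{\mathit{CFKR}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\id}{id}

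\title{A K\"unneth Formula for Real Link Floer Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Xiao related two versions of real link Floer homology by an exact triangle, which describes an equivariant connected sum with an unknot. We replace the unknot by an arbitrary strongly invertible link and compute the full real link Floer complex of the sum. For knots, the answer is a tensor product twisted by a base point action. In $S^3$, we prove that the local equivalence class of the real knot complex, unlike the complex itself, depends neither on the direction of the knot nor on the order of summands. It gives a homomorphism from the equivariant concordance group, taken with the standard involution, onto an abelian group. We deduce that $\tau^R$ is additive, and we settle two conjectures of Xiao on real $\tau$-invariants.
\end{abstract}
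\maketitle
\tableofcontents

\section{Introduction}
Real knot Floer homology was proposed by Hendricks \cite{Hen} on the basis of the real Heegaard Floer theory of Guth and Manolescu \cite{GM}. Xiao \cite{X1,X2} proved its invariance and extended it to links. The theory depends on how the two fixed points of a strongly invertible knot are labeled. The labeling $OX$ gives a group $\HFKR^-$, while $OO$ gives groups $\HFKR^-_{OO}$ and $\HFKR^-_O$. The main comparison theorem of \cite{X2} is an exact triangle
\begin{equation}\label{eq:triangle}
\cdots\to\HFKR^-(K)\to\HFKR^-(K)\to\HFKR^-_O(K)\to\cdots .
\end{equation}
The change of labeling is an equivariant connected sum with an unknot, and its effect on the full complex is computed in \cite[Section~4.3.2]{X2}. For two non-trivial summands there has been no formula. Examples show that the complex of a sum is not the tensor product, and that it depends on the order of the summands; see \cite[Section~6.5]{X1} and \cite[Section~4.5]{X2}. This paper supplies the formula.

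Let $\F=\F_2$. For a multi-based strongly invertible link $\LL$, write $\cC(\LL)$ for its full curved complex $\mathcal{CFLR}^-(\LL)$, with one exception. If $K$ is a \emph{minimally pointed} knot, that is, one with just two base points, we write $C(K)$ for its full complex over $\F[u,v]$ and put $\cC(K)=(C(K),\partial+uv)$.

Given fixed $X$-base points on $\LL_1$ and $\LL_2$, let $\LL_1\#_X\LL_2$ be an equivariant connected sum at these points. The two points where the link crosses the connected sum sphere become a pair of $X$-base points, with variable $V$.

\begin{theorem}\label{thm:gluing}
Let $\LL_1$ and $\LL_2$ be multi-based generalized strongly invertible links in closed real $3$-manifolds. Choose a fixed $X$-base point on each, and denote both of the associated variables by $v$. Then there is a homotopy equivalence of curved complexes
\[\cC(\LL_1\#_X\LL_2)\simeq\cC(\LL_1)\otimes_{\F[v]}\cC(\LL_2),\]
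where $V$ acts on the right-hand side as $v^2$. It respects real $\mathrm{Spin}^c$ structures, and relative gradings when they are defined. The same holds for the sum $\#_O$ at two fixed $O$-base points.
\end{theorem}

No variable is set to zero here. The triangle \eqref{eq:triangle} is the case where $\LL_2$ is an unknot, $V=0$ and the two $u$-variables are identified. The passage from the $OX$ to the $OO$-theory can also be inverted: the two full complexes determine each other, and $\HFLR^-_{OO}\cong\HFLR^-$ (Proposition~\ref{prop:inverse}). The same device turns Theorem~\ref{thm:gluing} into a formula for minimally pointed knots. Let $K_1\#K_2$ be a sum taken at the point $X$ of $K_1$ and the point $O$ of $K_2$, based at the two remaining fixed points.

\begin{theorem}\label{thm:knots}
Let $K_1,K_2$ be minimally pointed strongly invertible knots in closed real $3$-manifolds, with complexes $(C_i,\partial_i)$. Let $\Psi=d\partial_1/dv$ be the base point action on $C_1$, and expand $\partial_2=\sum_n u^n\partial_{2,n}$, where the matrices $\partial_{2,n}$ have entries in $\F[v]$. Then
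\[C(K_1\#K_2)\simeq C_1*C_2:=\Bigl(C_1\otimes_{\F[u,v]}C_2,\ \partial_1\otimes1+\sum_{n\ge0}(u+\Psi)^n\otimes\partial_{2,n}\Bigr).\]
Moreover, with $H=\HFKR^-(K_1)\otimes_\F\HFKR^-(K_2)$, there is an exact triangle
\[\cdots\to H\xrightarrow{\ (u+\Psi)\otimes1+1\otimes u\ }H\to\HFKR^-(K_1\#K_2)\to\cdots .\]
\end{theorem}

The product $*$ is not commutative. Neither is Sakuma's equivariant concordance group \cite{Sak}, by a theorem of Di Prisa \cite{DP}. Xiao \cite{X1} asks whether a concordance invariant derived from real knot Floer homology can detect this. The natural candidate is the local equivalence class. For a knot in $S^3$, the complex $C(K)$ has exactly one indecomposable summand of odd rank. We call it the \emph{essential summand} $E(K)$. It is a complete invariant of local equivalence (Lemma~\ref{lem:essential}).

\begin{theorem}\label{thm:local}
For minimally pointed strongly invertible knots in $S^3$, the bigraded isomorphism class of $E(K)$ has the following properties.
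\begin{enumerate}
\item It does not depend on the auxiliary data, that is, on the direction of $K$.
\item $E(K_1\#K_2)$ is determined by $E(K_1)$ and $E(K_2)$, and $E(K_1\#K_2)\cong E(K_2\#K_1)$.
\item It is invariant under equivariant concordance in $(S^3\times[0,1],\tau_{\mathrm{std}}\times\id)$.
\end{enumerate}
\end{theorem}

Let $\widetilde{\cC}_{\mathrm{std}}$ be the group of directed strongly invertible knots modulo the concordances in (3). Then $E$ is a homomorphism from $\widetilde{\cC}_{\mathrm{std}}$ onto an abelian group. So the answer to Xiao's question is negative for every invariant of the local equivalence class. As in \cite{X1}, we only allow the standard involution in dimension four. We do not prove invariance for other involutions of $S^3\times[0,1]$.

Additivity of $\tau^R$ was left open in \cite{X1}. We obtain it together with answers to the two conjectures on real $\tau$-invariants in \cite{X2}.

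\begin{corollary}\label{cor:tau}
For strongly invertible knots in $S^3$, the following hold.
\begin{enumerate}
\item $\tau^R$ is independent of the direction and is a homomorphism $\widetilde{\cC}_{\mathrm{std}}\to\mathbb Z$. The numbers $\tau^R_{\min}$ and $\tau^R_{\max}$ are well defined on $\widetilde{\cC}_{\mathrm{std}}$, and $\tau^R_1=\tau^R_2=\tau^R-1$.
\item The generators of the two towers in $\HFKR^-_O$ differ in bigrading by $(M^R,A^R)=(k,\frac{k+1}2)$ for some integer $k\ge0$, as conjectured in \cite[Section~3.3]{X2}.
\item The equality $\tau^R_{\min}=\tau^R_i$ conjectured in \cite[Section~2.3]{X2} fails for the left-handed trefoil.
\end{enumerate}
\end{corollary}

\begin{remark}
The proof of Theorem~\ref{thm:gluing} reduces it to Xiao's formula for the unknot, by a neck-stretching argument in the manner of \cite{OS}. K\"unneth formulas for certain sums of real sutured manifolds appear in \cite[Section~7]{BGX}; in that theory curves do not cross base points. The first correction term in Theorem~\ref{thm:knots} is $\Psi\otimes d\partial_2/du$. A term of this shape occurs in Zemke's formula for the involution on a connected sum \cite{Zem}, and in the related work of Dai, Mallick and Stoffregen \cite{DMS}, whereas here it enters the differential. The essential summand is modeled on the connected complex of \cite{HHL}, and our treatment of bands follows \cite{Sar} and \cite[Chapter~8]{OSS}, as adapted to the real setting in \cite[Section~6]{X1}.
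\end{remark}

\subsection{Organization}
Section~\ref{sec:links} recalls what we need from \cite{X2} and proves Theorem~\ref{thm:gluing}. In Section~\ref{sec:knots}, we compare the $OX$ and $OO$-theories, prove Theorem~\ref{thm:knots} and test it on known examples. Theorem~\ref{thm:local} and Corollary~\ref{cor:tau} are proved in Section~\ref{sec:local}.

\section{Connected sums of multi-based links}\label{sec:links}

\subsection{Basic setup}
Real $3$-manifolds $(Y,\tau)$ are closed and connected. A multi-based generalized strongly invertible link $\LL=(L,\mathbf O,\mathbf X)$, or \emph{based link} for short, is an oriented invariant link whose orientation is reversed by $\tau$, with two invariant sets of base points. These alternate along $L$, meet every component and include all fixed points of $L$.

The polynomial ring $\cR(\LL)$ has a variable $u_O$ or $v_X$ for each fixed base point, and a variable $U_O$ or $V_X$ for each pair exchanged by $\tau$. For fixed points we put $U_O=u_O^2$ and $V_X=v_X^2$. The full complex is the free $\cR(\LL)$-module on the invariant generators of a real Heegaard diagram in a given real $\mathrm{Spin}^c$ structure. Its differential counts real holomorphic curves of real index $\mu_R=1$, weighted by their multiplicities at the base points \cite[Section~4.1]{X2}. We suppress the real $\mathrm{Spin}^c$ structures; on a connected sum we use the one represented by products of generators.

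\begin{convention}
We use the cylindrical reformulation \cite{Lip}, whose real version is in \cite[Section~8]{GM2} and \cite[Section~6]{BGX}. Almost complex structures are symmetric, generic and split near the base points.

Call a diagram \emph{admissible} if every non-zero class in $\pi_2^R(\xv,\xv)$ with non-negative domain has $\mu_R>0$. Equivalently, there are only finitely many non-negative classes of each index. Strongly admissible diagrams have this property \cite[Section~3.9]{GM}. Winding preserves it and leads to a strongly admissible diagram, so any admissible diagram computes the invariant.
\end{convention}

Let $\cH_0$ be the following real diagram on $S^2$. Two circles $\alpha$ and $\beta=\tau(\alpha)$ meet in two fixed points $a,b$ and cut the sphere into four bigons. Two bigons are invariant, go from $b$ to $a$, and contain fixed $O$-base points $p_1,p_2$. The other two contain a pair $X,X'$.

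We quote the following results. They also hold with $O$ and $X$ interchanged.

\begin{proposition}[{\cite[Sections~4.1, 4.3]{X2}, \cite{GM2}}]\label{prop:quoted}
Let $\cH$ be a diagram for $\LL$.
\begin{enumerate}
\item The homotopy type of $\cC(\LL)$ over $\cR(\LL)$, with its relative gradings, is an invariant of $\LL$. Its curvature is $\sum U_OV_X$, summed over the $\tau$-orbits of arcs joining consecutive base points $O,X$.
\item Form $\cH\#\cH_0$ by joining a fixed $X$-base point of $\cH$, with variable $v$, to $p_1$. Let $w$ be the variable of $p_2$ and $V$ that of the new pair. For a sufficiently long neck, the rules $b\xv\mapsto\xv$, $a\xv\mapsto v\xv$ and $V\mapsto v^2$ give an isomorphism
\[\cC(\cH\#\cH_0)\cong(\cC(\cH)[w],\ \partial+wv).\]
\item On a pair of components exchanged by $\tau$, insert new pairs of base points, with variables $U,V$, between consecutive pairs with variables $U_a,V_a$. The new complex is homotopy equivalent to $\cC(\LL)[U,V]^{\oplus2}$ with differential
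$\left(\begin{smallmatrix}\partial&U+U_a\\V+V_a&\partial\end{smallmatrix}\right)$.
\end{enumerate}
\end{proposition}

In \cite{X2}, minimally pointed knots are an exceptional case in (1) and (2), and (2) is written as a $2\times2$ matrix. The term $uv$ in our definition of $\cC(K)$ absorbs both exceptions.

\subsection{The gluing theorem}
To form $\LL_1\#_X\LL_2$, remove small invariant balls around the chosen points $X_1,X_2$, and glue the boundary spheres equivariantly so that the orientations of the manifolds and of the links extend. There are two ways to match the ends of the fixed arcs. The theorem holds for both.

\begin{proof}[Proof of Theorem~\ref{thm:gluing}]
Choose strongly admissible diagrams $\cH_i$ for $\LL_i$. Join $X_i$ to $p_i$ for $i=1,2$, to obtain
\[\cH=\cH_1\#\cH_0\#\cH_2 .\]
Since $\cH_0$ represents an unknot, $\cH$ represents $\LL_1\#_X\LL_2$. Turning one neck through $\pi$ switches between the two gluings. Identify the underlying module with $\cC(\cH_1)\otimes_{\F[v]}\cC(\cH_2)$ by
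\begin{equation}\label{eq:identify}
\xv_1b\xv_2\mapsto\xv_1\otimes\xv_2,\qquad \xv_1a\xv_2\mapsto v\,\xv_1\otimes\xv_2,\qquad V\mapsto v^2.
\end{equation}

A real class on $\cH$ has the form $\phi=\phi_1\#\phi_0\#\phi_2$, where $n_{X_i}(\phi_i)=n_{p_i}(\phi_0)=:m_i$. Put $e(a)=1$ and $e(b)=0$. If $\phi_0$ goes from $c$ to $c'$, the corner condition reads
\begin{equation}\label{eq:corner}
2n_X(\phi_0)=m_1+m_2+e(c)-e(c').
\end{equation}
The real index is half the ordinary index plus local contributions from the coordinates of the generators \cite{GM}. Hence the $i$-th neck lowers it by $m_i$. Also $\mu_R(\phi_0)=m_1+m_2$, as computed in \cite[Section~4.3.2]{X2}. Therefore
\begin{equation}\label{eq:index}
\mu_R(\phi)=\mu_R(\phi_1)+\mu_R(\phi_2).
\end{equation}
By \eqref{eq:corner} and \eqref{eq:index}, the identification \eqref{eq:identify} preserves relative gradings. If $\phi_1$ and $\phi_2$ have zero domain, then so does $\phi_0$, by \eqref{eq:corner}. Thus \eqref{eq:index} also shows that $\cH$ is admissible.

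Fix generic almost complex structures on the three pieces, and give both necks length $T$. We claim that for large $T$, every index one class with a real holomorphic representative has $\phi_1=0$ or $\phi_2=0$.

There are finitely many classes to consider, so suppose that one class $\phi$ has representatives for a sequence $T\to\infty$. By Gromov compactness, $\phi_i$ is represented by a broken real curve on $\cH_i$ for $i=1,2$. In each story, consider the components which are non-constant over the strip. If their total domain is non-zero, they form a point of a regular real moduli space on which translation acts freely. The dimension of this space is at most the real index of the class, since singularities of the image can only lower it. So that index is at least one. The remaining components are boundary degenerations, closed curves and ghosts. Their domains add up to a non-negative real class from a generator to itself, which has positive index unless it vanishes. Consequently $\phi_i\ne0$ implies $\mu_R(\phi_i)\ge1$, and the claim follows from \eqref{eq:index}. The same argument allows generic perturbations tending to zero as $T\to\infty$, so we may assume regularity on $\cH$.

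If $\phi_2=0$, a representative of $\phi$ misses the second neck. It is the union of trivial strips over $\xv_2$ and a real curve on $\cH_1\#\cH_0$ with multiplicity zero at $p_2$. Conversely, each such union is a curve on $\cH$. By Proposition~\ref{prop:quoted}(2) with $w=0$, these curves contribute $\partial\otimes1$ under \eqref{eq:identify}. In the same way, the classes with $\phi_1=0$ contribute $1\otimes\partial$. No index one class is of both kinds, so the differential is $\partial\otimes1+1\otimes\partial$.
\end{proof}

\section{Comparison of theories and the formula for knots}\label{sec:knots}

Let $\UU_0$ be the minimally pointed unknot in $S^3$, so that $\cC(\UU_0)=(\F[u,v],uv)$. For a free complex with a chosen basis, write $\Psi=d\partial/dv$. When the curvature involves $v$ only through $v^2$, differentiating it shows that $\Psi$ commutes with $\partial$. When $\partial^2=0$, the coefficient of $t^2$ in the identity $\partial(v+t)^2=0$ shows that
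\begin{equation}\label{eq:psisquare}
\Psi^2\simeq0.
\end{equation}

\subsection{Undoing a quasi-stabilization}

\begin{lemma}\label{lem:cone}
Let $N$ be a free module over a commutative $\F$-algebra $S$, and let $T$ be an endomorphism of $N$. Suppose that $N[w]$ is a complex over $S[w]$ with curvature in $S$, and that $\theta=w+T$ is a chain map. Then $\Cone(\theta)$ is homotopy equivalent over $S$ to $\operatorname{coker}\theta\cong N$.
\end{lemma}
\begin{proof}
Since $\theta$ is monic in $w$, it is injective and $N[w]=N\oplus\operatorname{im}\theta$. The projection $\Cone(\theta)\to\operatorname{coker}\theta$ is therefore split as a map of $S$-modules. Its kernel is the cone of an isomorphism, so it has a contraction $H$. If $r$ is a module retraction onto the kernel, then $[\partial,Hr]$ is a chain retraction. Thus the kernel is a contractible direct summand.
\end{proof}

The link $\LL^+=\LL\#_X\UU_0$ is Xiao's type-changing quasi-stabilization of $\LL$. A fixed $X$-base point, with variable $v$, is replaced by a pair with variable $V$ and a fixed $O$-base point with variable $w$. Proposition~\ref{prop:quoted}(2) computes $\cC(\LL^+)$ from $\cC(\LL)$. Here is the converse.

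\begin{proposition}\label{prop:inverse}
As curved complexes over $\cR(\LL)$,
\[\cC(\LL)\simeq\bigl(\cC(\LL^+)\otimes_{\F[V]}\F[v],\ \partial+wv\bigr),\qquad V=v^2.\]
In particular, for a link $L$ with auxiliary data $\mathfrak a$ and underlying orientation $\mathfrak o$, we have $\HFLR^-_{OO}(L,\mathfrak o)\cong\HFLR^-(L,\mathfrak a)$ as modules over the ground ring of the latter.
\end{proposition}
\begin{proof}
Rename the variable $v$ of $\cC(\LL)$ as $z$, so that $\cC(\LL^+)=(\cC(\LL)[w],\partial(z)+wz)$ with $V=z^2$. The tensor product adjoins an element $v$ with $v^2=z^2$. Then $\eta=z+v$ has square zero and $\partial(z)=\partial(v)+\eta\Psi$. The new differential is $\partial(v)+\eta(w+\Psi)$, so the complex is the cone of $w+\Psi$ on $\cC(\LL)[w]$. Now apply Lemma~\ref{lem:cone}. For the last statement, set all variables of $X$-base points to zero and treat one strongly invertible component at a time.
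\end{proof}

For a minimally pointed knot with complex $C$, put $u_1=u$ and $u_2=w$. Then
\begin{equation}\label{eq:OO}
\cC(K^+)=\bigl(C[u_2],\ \partial+(u_1+u_2)v\bigr).
\end{equation}
Xiao's $\CFKR^-_{OO}$ is the quotient by $V=v^2$, and $\CFKR^-_O$ is the further quotient by $u_1+u_2$. Hence
\begin{equation}\label{eq:dictionary}
\HFKR^-_{OO}(K)\cong v\cdot\HFKR^-(K)\quad\text{with } u_2=u+\Psi,\qquad \CFKR^-_O(K)\simeq C/v^2C.
\end{equation}
The formal factor $v$ records a grading shift. In these terms \eqref{eq:triangle} is the Bockstein sequence of $C/v^2C$, and its first map is $\Psi$. We grade the $OO$-complexes by \eqref{eq:OO}, which gives the maps in \eqref{eq:triangle} the degrees stated in \cite{X2}.

\subsection{Minimally pointed knots}

\begin{proof}[Proof of Theorem~\ref{thm:knots}]
Let $K=K_1\#K_2$ and consider
\[\mathbb K=K_1\#_X\UU_0\#_OK_2 .\]
This is the knot $K$ with one extra pair of $X$-base points and one extra pair of $O$-base points. Name the variables of $C_1$ by $u,z$ and those of $C_2$ by $w,v$. Applying Theorem~\ref{thm:gluing} twice gives
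\[\cC(\mathbb K)\simeq\bigl(C_1\otimes_\F C_2,\ \partial_1(u,z)+\partial_2(w,v)+uz+zw+wv\bigr)\]
over $\cR(\mathbb K)=\F[u,z^2,w^2,v]$. Set $z^2=v^2$, add $uv$ to the differential, and restrict scalars to $\F[u,v]$. These operations preserve homotopy equivalences. They produce
\begin{equation}\label{eq:big}
\bigl((C_1\otimes_\F C_2)/(z^2+v^2),\ \partial_1(u,z)+\partial_2(w,v)+(u+w)(z+v)\bigr).
\end{equation}
With $\eta=z+v$, this differential is $\partial_1(u,v)+\partial_2(w,v)+\eta(w+u+\Psi)$. So \eqref{eq:big} is
\begin{equation}\label{eq:cone}
\Cone\bigl(w+u+\Psi\colon C_1\otimes_{\F[v]}C_2\to C_1\otimes_{\F[v]}C_2\bigr).
\end{equation}
By Lemma~\ref{lem:cone}, it is homotopy equivalent to the cokernel, which is $C_1*C_2$.

On the other hand, $\mathbb K$ is also $K\#_X\UU_0\#_O\UU_0$. The same operations on this presentation give $C(K)*C(\UU_0)=C(K)$. Invariance of $\cC(\mathbb K)$ now yields $C(K)\simeq C_1*C_2$. The exact triangle is that of \eqref{eq:cone} with $v=0$.
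\end{proof}

All these equivalences preserve relative gradings. The description \eqref{eq:big} involves no bases. It shows that the homotopy type of $C_1*C_2$ depends only on those of $C_1$ and $C_2$, and is additive in each factor.

\subsection{Examples}

\begin{example}\label{ex:trefoil}
By \cite[Section~4.5]{X2}, the complexes of the right- and left-handed trefoils $T_r$ and $T_l$ have three generators each, with
\[\partial r_1=ur_2,\quad\partial r_3=vr_2;\qquad\partial l_2=ul_1+vl_3 .\]
For $T_r\#T_l$, Theorem~\ref{thm:knots} adds the single arrow $r_3\otimes l_2\to r_2\otimes l_1$ to the tensor product. For $T_l\#T_r$ it adds $l_2\otimes r_1\to l_3\otimes r_2$. These are the diagonal arrows found directly in \cite[Section~4.5]{X2}. As noted there, the two complexes are not homotopy equivalent, so the commutativity in Theorem~\ref{thm:local} does not extend to the whole complex.
\end{example}

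\begin{example}
For $T_r\#T_r$ the extra arrow is $r_3\otimes r_1\to r_2\otimes r_2$. Reducing modulo $v^2$, we find that $\HFKR^-_O$ has towers at $(2A^R,M^R)=(1,1)$ and $(3,2)$, copies of $\F[u]/u$ at $(-1,0)$, $(0,0)$ and $(2,1)$, and a copy of $\F[u]/u^2$ at $(1,1)$. This agrees with the computer calculation for $3_1\#3_1$ in the appendix of \cite{X2}.
\end{example}

\section{Local equivalence, direction and concordance}\label{sec:local}

From now on the ambient manifold is $(S^3,\tau_{\mathrm{std}})$. We use the gradings
\[(h,j)=(M^R_{\mathbf X},-2A^R),\]
in which $u$, $v$ and $\partial$ have degrees $(0,1)$, $(-1,-1)$ and $(-1,0)$.

\subsection{The essential summand}
For a free bigraded complex $C$ over $\F[u,v]$, put $\loc(C)=H_*(C/vC)[u^{-1}]$. A homogeneous chain map is \emph{local} if it induces an isomorphism on $\loc$. Two complexes are \emph{locally equivalent} if there are grading-preserving local maps in both directions. For a knot, $\loc(C(K))$ has rank one over $\F[u^{\pm1}]$ by \cite[Section~5]{X1}. We normalize $h$ so that it lies in degree $h=0$.

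For finitely generated $C$, let $\chi(C)=\sum_\xv t^{j(\xv)}\in\F[t^{\pm1}]$, summed over a homogeneous basis. This is a homotopy invariant. The grading $2A^R$ is the ordinary Alexander grading, and the non-invariant generators of a real diagram come in pairs of equal Alexander grading. Hence
\begin{equation}\label{eq:chi}
\chi(C(K))=\Delta_K(t)\bmod2,
\end{equation}
which is symmetric and non-zero.

\begin{lemma}\label{lem:essential}
Let $C$ be finitely generated, with $\loc(C)$ of rank one. In any decomposition of $C$ into indecomposable bigraded complexes, exactly one summand $E(C)$ has odd rank, and $\loc$ vanishes on the others. Let $C'$ be another such complex. If there are local maps $C\to C'$ and $C'\to C$ of degrees $d$ and $-d$, then there is an isomorphism $E(C)\to E(C')$ of degree $d$.
\end{lemma}
\begin{proof}
Graded summands are free, and the rank of a summand has the same parity as the rank of its $\loc$. This gives the first statement. The components $E(C)\to E(C')$ and $E(C')\to E(C)$ of the given maps are local, so neither composite is nilpotent. The grading-preserving endomorphisms of an indecomposable complex form a finite ring with no non-trivial idempotents. By Fitting's lemma, both composites are invertible.
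\end{proof}

Thus $E(C)$ is well defined up to isomorphism and classifies $C$ up to local equivalence. We put $E(K)=E(C(K))$. Recall that $\tau^R(K)$ is the least $j$-degree of a homogeneous non-torsion class in $\HFKR^-(K)=H_*(C(K)/v)$.

\begin{lemma}\label{lem:additive}
The equivalence $C(K_1\#K_2)\simeq C(K_1)*C(K_2)$ preserves $h$ and $j$. Moreover,
\[\tau^R(K_1\#K_2)=\tau^R(K_1)+\tau^R(K_2),\qquad E(K_1\#K_2)\cong E\bigl(E(K_1)*E(K_2)\bigr).\]
\end{lemma}
\begin{proof}
Write $C_i=C(K_i)$. Since $\chi$ and $\Delta$ are multiplicative, \eqref{eq:chi} shows that $j$ is preserved. We have
\[(C_1*C_2)/v=(C_1/v)\otimes_{\F[w]}(C_2/v),\]
where $w$ acts on the first factor by $u+\Psi$. The graded $\F[w]$-complex $C_2/v$ is a sum of two-term complexes with differentials $w^n$ and one free generator, which lies in degree $(0,\tau^R(K_2))$. So $(C_1*C_2)/v$ is a sum of cones of maps $(u+\Psi)^n$ and one copy of $C_1/v$ shifted by that degree. By \eqref{eq:psisquare}, $(u+\Psi)^2\simeq u^2$, so the cones have torsion homology. This proves the statements about $h$ and $\tau^R$.

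Finally, $E(K_1)*E(K_2)$ is a summand of $C_1*C_2$ of odd rank, so it contains the essential summand.
\end{proof}

\subsection{Changing the direction}
Let
\[B=\F[u_1,u_2]/(u_1^2+u_2^2)=\F[u,x]/(x^2),\qquad u=u_1,\quad x=u_1+u_2,\]
graded by $j(u)=j(x)=1$. Let $\sigma$ be the automorphism exchanging $u_1$ and $u_2$, so that $\sigma(u)=u+x$ and $\sigma(x)=x$. For a complex $F$ of free $B$-modules, let $F^\sigma$ be the result of applying $\sigma$ to the matrix of its differential.

The next proposition is the reason for commutativity. It rests on the existence of characteristic elements: for a symmetric bilinear form $\beta$ on a finite-dimensional $\F$-vector space, there is a vector $y$ with $\beta(y,y')=\beta(y',y')$ for all $y'$. Indeed, the right-hand side is linear in $y'$ and vanishes on the radical.

\begin{proposition}\label{prop:wu}
Let $F$ be a complex of $j$-graded free $B$-modules, finitely generated in each homological degree. There is a grading-preserving chain map $F\to F^\sigma$ which becomes a quasi-isomorphism after inverting $u$.
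\end{proposition}
\begin{proof}
Let $N$ be the $\F$-span of a homogeneous basis of $F$. Let $\mathfrak g_k$ be the space of all linear maps $N\to N$ of homological degree $k$. It is a product of finite vector spaces, hence compact. Its continuous dual, under the trace pairing, is the space $\mathfrak g_{-k}^{\mathrm{fin}}$ of maps with finitely many non-zero entries. Let $\mathfrak b_k\subset\mathfrak g_k$ consist of the maps which do not increase $j$, and $\mathfrak n_k$ of those which strictly decrease it. The annihilator of $\mathfrak n_0$ is $\mathfrak b_0\cap\mathfrak g_0^{\mathrm{fin}}$. Let $J$ be the projection onto the basis elements with $j$ odd.

The entries of a $j$-preserving $B$-linear map have the form $c_0u^n+c_1u^{n-1}x$, where $n\ge0$ is determined by the gradings and $c_1=0$ if $n=0$. Collecting the coefficients, we write such a map as $g_0+\epsilon g_1$ with $g_0\in\mathfrak b_*$ and $g_1\in\mathfrak n_*$. Composition follows the rule $\epsilon^2=0$. In particular the differential is $\partial_0+\epsilon\partial_1$, where $\partial_0^2=0$ and $[\partial_0,\partial_1]=0$. Since $\sigma(u^n)=u^n+nu^{n-1}x$, the differential of $F^\sigma$ is $\partial_0+\epsilon(\partial_1+[\partial_0,J])$.

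Consider the closed subspace
\[Y=\{y\in\mathfrak g_1:[\partial_0,y]\in\mathfrak b_0\},\qquad Y^{\mathrm{fin}}=Y\cap\mathfrak g_1^{\mathrm{fin}}.\]
For $y,y'\in Y$, write $a=[\partial_0,y]$ and $a'=[\partial_0,y']$. We look for a chain map with $g_0=1+a$. After inverting $u$ and reducing modulo $x$, such a map is homotopic to the identity. By the five lemma, it is then a quasi-isomorphism after inverting $u$.

The chain map equation asks for $g_1\in\mathfrak n_0$ with
\[[\partial_0,g_1]=[\partial_1,a]+[\partial_0,J(1+a)].\]
The subspace $[\partial_0,\mathfrak n_0]$ is compact, and its annihilator is $Y^{\mathrm{fin}}$. So $g_1$ exists if and only if the right-hand side pairs to zero with every $y'\in Y^{\mathrm{fin}}$. By cyclicity of the trace, this condition is
\begin{equation}\label{eq:wu}
\beta(y,y'):=\tr([\partial_1,a]y')+\tr(Jaa')=\tr(Ja')\qquad\text{for all }y'\in Y^{\mathrm{fin}}.
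\end{equation}

On $Y^{\mathrm{fin}}$, the first term of $\beta$ is alternating, and hence symmetric. Indeed $[a,y]=[\partial_0,y^2]$ in characteristic two, so
\[\tr([\partial_1,a]y)=\tr(\partial_1[a,y])=\tr([\partial_1,\partial_0]y^2)=0.\]
The maps $a,a'$ are block triangular with respect to $j$. If $a_j,a_j'$ are their diagonal blocks, the second term is $\sum_{j\text{ odd}}\tr(a_ja_j')$, which is also symmetric. Over $\F_2$ we have $\tr(a_j^2)=\tr(a_j)$. Thus $\beta$ is symmetric on $Y^{\mathrm{fin}}$, and $\beta(y',y')=\tr(Ja')$.

So \eqref{eq:wu} asks for a characteristic element. For each finite-dimensional $Z\subset Y^{\mathrm{fin}}$, the set of $y\in Y$ satisfying \eqref{eq:wu} for all $y'\in Z$ is closed, and it contains an element of $Z$. These sets have the finite intersection property. By compactness they have a common point.
\end{proof}

Let $K^\dagger$ be $K$ with the labels $O$ and $X$ exchanged. The orientation of $K$ does not affect $C(K)$, since the equivariant diffeomorphism $\tau$ reverses it and fixes both base points. So $C(K)$ and $C(K^\dagger)$ account for all choices of auxiliary data.

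\begin{proof}[Proof of Theorem~\ref{thm:local}(1) and (2)]
We pass between $\F[u,v]$ and $B$ by the usual Koszul duality functors \cite{BGG}. For a finitely generated free complex $C$ over $\F[u,v]$, let
\[P(C)=(C[x]/(x^2),\ \partial+xv),\]
regarded as a complex of free $B$-modules. It is finitely generated in each homological degree, because $v$ lowers $h$. For a complex $F$ of free $B$-modules, let $G(F)=(F[v],\partial+xv)$, regarded as a complex over $\F[u,v]$. Then $G(F)/v=F$. If the variable $v$ inside $P(C)$ is renamed $z$, then $GP(C)$ is the cone of $z+v$ on $C(u,z)[v]$. By Lemma~\ref{lem:cone}, $GP(C)\simeq C$, with a grading shift independent of $C$.

By \eqref{eq:OO}, $P(C(K))=\cC(K^+)/(u_1^2+u_2^2)$. Now $K^+$ and $(K^\dagger)^+$ are the same based knot, with the fixed points numbered in opposite orders. Hence
\[P(C(K))^\sigma\simeq P(C(K^\dagger)).\]
This equivalence preserves $j$, because the mod $2$ count of generators is $(1+t^{-1})\Delta_K(t)$ for both $\cC(K^+)$ and $\cC((K^\dagger)^+)$. Compose it with the map from Proposition~\ref{prop:wu} and apply $G$. We obtain a local map $C(K)\to C(K^\dagger)$ preserving $j$. It preserves $h$ too, since both localized homologies lie in degree $h=0$. Exchanging $K$ and $K^\dagger$ gives a local map in the other direction, and Lemma~\ref{lem:essential} proves (1).

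The first assertion of (2) is part of Lemma~\ref{lem:additive}. Together with (1), it gives
\[E(K_1\#K_2)\cong E((K_1\#K_2)^\dagger)=E(K_2^\dagger\#K_1^\dagger)\cong E(K_2\#K_1).\qedhere\]
\end{proof}

Exchanging the labels in a diagram shows that $C(K^\dagger)$ is obtained from $C(K)$ by exchanging $u$ with $v$ and negating $j$. This operation preserves indecomposability and rank. Therefore (1) implies
\begin{equation}\label{eq:symmetric}
\chi(E(K))(t)=\chi(E(K))(t^{-1})\ne0 .
\end{equation}

\subsection{Concordance invariance}
In this subsection, each based link has exactly one strongly invertible component, whose fixed points are an $O$ and an $X$, with variables $u$ and $v$. Let $C(\LL)$ be obtained from $\cC(\LL)$ by setting every $U$-variable to $u^2$ and every $V$-variable to $v^2$, and adding $uv$ to the differential. The number of orbits of arcs is odd, so this is a chain complex. For a minimally pointed knot it is $C(K)$. In $(h,j)$-degrees, put
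\[W_0=\F_{(0,0)}\oplus\F_{(1,0)},\qquad W_1=\F_{(0,0)}\oplus\F_{(1,2)}.\]
The next three lemmas are understood up to overall grading shifts.

\begin{lemma}\label{lem:points}
If $\LL'$ is obtained from $\LL$ by adding a pair of $O$-base points and a pair of $X$-base points, then $C(\LL')\simeq C(\LL)\otimes W_1$.
\end{lemma}
\begin{proof}
On a pair of components, this follows from Proposition~\ref{prop:quoted}(3), since the off-diagonal entries become zero. On the strongly invertible component, $\LL'=\LL\#_X\UU_0\#_O\UU_0$. We compute as in \eqref{eq:big}, now also setting $w^2=u^2$. With $\xi=u+w$, this gives
\[C(\LL')\simeq\bigl(C(\LL)[\xi,\eta]/(\xi^2,\eta^2),\ \partial+\eta(\xi+\Psi)\bigr).\]
Cancelling the identity component $C(\LL)\to\xi\eta\,C(\LL)$ leaves the cone of $\Psi^2\colon\xi C(\LL)\to\eta C(\LL)$. It splits by \eqref{eq:psisquare}, and the degrees of $\xi$ and $\eta$ differ by $(1,2)$.
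\end{proof}

\begin{lemma}\label{lem:bands}
Let $L'$ be obtained from $\LL$ by surgery on $n$ symmetric pairs of disjoint oriented bands, each foot of which contains one base point, of type $O$. Then $L'$ underlies a based link $\LL'$ with the same number of base points, and there are homogeneous chain maps $f\colon C(\LL)\to C(\LL')$ and $g\colon C(\LL')\to C(\LL)$ with $fg\simeq u^{2n}$ and $gf\simeq u^{2n}$.
\end{lemma}
\begin{proof}
It suffices to treat one pair of bands. A neighborhood of one band can be identified with $D\times[-1,1]$, where $D$ is a disk, so that $L$ meets it in two vertical strands with the same orientation, through $O_1,O_2\in D\times\{0\}$, and $L'$ is obtained by inserting a half twist.

Take the exterior of the union of $L$ and the two bands. Give it the sutures $\partial D$ and $\tau(\partial D)$, and a meridian at each of the other base points. This real sutured manifold has a real diagram \cite[Section~2]{BGX}. Cap it off to a closed surface $\Sigma\supset D\cup\tau D$. On each side of $D$, the part of the removed neighborhood adjacent to $D$ is a ball containing two trivial arcs of $L$. Separate these arcs by a disk which meets $D$ in a diameter. The boundaries of the two disks are new curves $\alpha_0$ and $\beta_0$. Adding them and their images under $\tau$ gives a real diagram for $\LL$. We make it admissible by winding away from $D\cup\tau D$.

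Tilt the two diameters so that they cross once, at the center $c$ of $D$. Then $O_1,O_2$ lie in opposite quadrants. Moving them to the other two quadrants inserts a half twist, and either sign of twist can be obtained by choosing the direction of the tilt. Doing this equivariantly gives a diagram for $\LL'$ with the same holomorphic curves.

Let $\delta(\xv)$ be $1$ if $c\in\xv$ and $0$ otherwise. By the corner condition at $c$, the move changes $n_{O_1}+n_{O_2}$ on a class from $\xv$ to $\yv$ by $\pm(\delta(\yv)-\delta(\xv))$, with a sign independent of the class. Replacing $\delta$ by $1-\delta$ if necessary, assume that the sign is positive. The weight of the class is then multiplied by $u^{2\delta(\yv)-2\delta(\xv)}$. So $f(\xv)=u^{2\delta(\xv)}\xv$ and $g(\xv)=u^{2-2\delta(\xv)}\xv$ are homogeneous chain maps, and both composites equal $u^2$.
\end{proof}

Let $\UU_n$ be the union of $\UU_0$ with $n$ symmetric pairs of small split unknots, each carrying two base points.

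\begin{lemma}\label{lem:births}
For a minimally pointed knot $K$, we have $C(K\#_X\UU_0\#_O\UU_n)\simeq C(K)\otimes W_1\otimes W_0^{\otimes n}$.
\end{lemma}
\begin{proof}
The link $\UU_n$ has an admissible genus zero diagram in which each small unknot is given by two circles meeting twice, with both base points in their common bigon. There are $2^n$ invariant generators. They all have the same $j$-degree, because every $O$ shares a region with an $X$.

On the other hand, $n$ pairs of bands turn $\UU_n$ into an unknot. By Lemmas~\ref{lem:points} and~\ref{lem:bands}, for some $k$ the complexes $C(\UU_n)\otimes W_1^{\otimes k}$ and $\F[u,v]\otimes W_1^{\otimes(n+k)}$ become homotopy equivalent after inverting $u$. So the homology of $C(\UU_n)$ over the field $\F(u,v)$ has dimension $2^n$, which forces its differential to vanish. The same equivalence shows that the $h$-degrees of its generators are those of $W_1^{\otimes n}$. Hence $C(\UU_n)\cong C(\UU_0)\otimes W_0^{\otimes n}$.

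By Theorem~\ref{thm:gluing}, the complex in the statement is therefore $C(K\#_X\UU_0\#_O\UU_0)\otimes W_0^{\otimes n}$. Now apply Lemma~\ref{lem:points}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(3)]
Let $A$ be an invariant annulus from $K_0$ to $K_1$. The involution reverses the orientation of $A$ and preserves each boundary circle, so it fixes two arcs running from one end to the other. These are disjoint arcs in the annulus $\fix(\tau)\times[0,1]$. After an equivariant isotopy, which may move the boundary, $A$ is a product near them. The rest of $A$ lies where the action is free, so we may put $A/\tau$ in the usual normal form \cite[Appendix~B.5]{OSS}: $n_0$ births, then $n_0+n_1$ disjoint bands, then $n_1$ deaths. Attach first $n_0$ bands which connect all the components. Upstairs we get a strongly invertible knot $K$ which, for $i=0,1$, is obtained from $K_i$ by $n_i$ pairs of births followed by $n_i$ pairs of oriented bands. By symmetry, it is enough to show that $E(K_0)\cong E(K)$.

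Put $n=n_0$, and add base points until every foot of a band can be placed at an $O$. The three lemmas give, for some $k$, homogeneous chain maps
\[f\colon C(K_0)\otimes W_0^{\otimes n}\otimes W_1^{\otimes k}\longrightarrow C(K)\otimes W_1^{\otimes(n+k)}\]
and $g$ in the opposite direction, with both composites homotopic to $u^{2n}$. Both maps are local. On each side $\loc$ occupies the degrees $0\le h\le n+k$, so $f$ and $g$ preserve $h$. Let their $j$-degrees be $d$ and $2n-d$.

On each side, the part of $\loc$ in degree $h=n+k$ comes from a single copy of the knot complex. This copy is shifted in $j$ by $2k$ on the left and by $2(n+k)$ on the right. The corresponding component of $f$ is thus a local map $C(K_0)\to C(K)$ of degree $(0,d-2n)$. Likewise, the part of $\loc$ in degree $h=0$ comes from a single unshifted copy. The corresponding component of $g$ is a local map $C(K)\to C(K_0)$ of degree $(0,2n-d)$. By Lemma~\ref{lem:essential}, $E(K_0)$ and $E(K)$ agree up to a shift in $j$. By \eqref{eq:symmetric}, this shift is zero.
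\end{proof}

\subsection{Real $\tau$-invariants}
Following \cite[Section~2.3]{X2}, $\tau^R_i$ is the least $j$-degree of a homogeneous class in $\HFKR^-_{OO}$ which is not $u_i$-torsion. The numbers $\tau^R_{\min}\le\tau^R_{\max}$ are the $j$-degrees of the two generators of $\HFKR^-_O$ modulo torsion.

\begin{proof}[Proof of Corollary~\ref{cor:tau}]
(1) A summand of $C=C(K)$ on which $\loc$ vanishes contributes only torsion to the homology of $C/v$ and of $C/v^2$. By \eqref{eq:dictionary}, the invariants $\tau^R$, $\tau^R_{\min}$ and $\tau^R_{\max}$ therefore depend only on $E(K)$. Now use Theorem~\ref{thm:local} and Lemma~\ref{lem:additive}. On $\HFKR^-_{OO}$ we have $u_1^2=u_2^2$, so the two notions of torsion agree. As $j(v)=-1$, \eqref{eq:dictionary} gives $\tau^R_i=\tau^R-1$.

(2) By \eqref{eq:psisquare}, $\Psi$ is nilpotent on the rank one module $\loc(C)$, so it vanishes there. The localized Bockstein sequence is thus
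\[0\to v\cdot\loc(C)\to\HFKR^-_O(K)[u^{-1}]\to\loc(C)\to0 .\]
So the two towers lie in degrees $h=-1$ and $h=0$. The first receives a non-torsion class of degree $j=\tau^R-1$, so its generator has $j\le\tau^R-1$. The generator of the second maps to a non-torsion class of $\HFKR^-(K)$, so it has $j\ge\tau^R$. Write the difference of their $j$-degrees as $k+1$, with $k\ge0$. Since $A^R=-j/2$ and $M^R=h-j$ up to a constant, the bigradings differ by $(k,\frac{k+1}2)$.

(3) In Example~\ref{ex:trefoil}, the generators $l_1,l_2,l_3$ have $j=-1,0,1$. The tower of $H_*(C/v)$ is generated by $l_3$, so $\tau^R=1$ and $\tau^R_i=0$. The module $H_*(C/v^2)$ is generated by $l_1,l_3,vl_1,vl_3$, with the relations $ul_1=vl_3$ and $u\cdot vl_1=0$. Its towers are generated by $l_1$ and $l_3$. Hence $\tau^R_{\min}=-1<0=\tau^R_i$. An overall shift of the grading on the $OO$-complex does not affect this inequality.
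\end{proof}

\begin{thebibliography}{99}
\bibitem{BGG} I.~N.~Bernstein, I.~M.~Gelfand and S.~I.~Gelfand, \emph{Algebraic bundles over $\mathbb P^n$ and problems of linear algebra}, Funct. Anal. Appl. 12 (1978).
\bibitem{BGX} F.~Binns, G.~Guth and Y.~Xiao, \emph{Real sutured Heegaard Floer homology}, arXiv:2607.11082.
\bibitem{DMS} I.~Dai, A.~Mallick and M.~Stoffregen, \emph{Equivariant knots and knot Floer homology}, arXiv:2201.01875.
\bibitem{DP} A.~Di Prisa, \emph{The equivariant concordance group is not abelian}, arXiv:2207.04985.
\bibitem{GM} G.~Guth and C.~Manolescu, \emph{Real Heegaard Floer homology}, preprint, 2025.
\bibitem{GM2} G.~Guth and C.~Manolescu, \emph{Naturality in real Heegaard Floer theory}, arXiv:2608.00256.
\bibitem{Hen} K.~Hendricks, \emph{A note on real Heegaard Floer homology and localization}, preprint, 2025.
\bibitem{HHL} K.~Hendricks, J.~Hom and T.~Lidman, \emph{Applications of involutive Heegaard Floer homology}, J. Inst. Math. Jussieu 20 (2021).
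\bibitem{Lip} R.~Lipshitz, \emph{A cylindrical reformulation of Heegaard Floer homology}, Geom. Topol. 10 (2006).
\bibitem{OSS} P.~Ozsv\'ath, A.~Stipsicz and Z.~Szab\'o, \emph{Grid homology for knots and links}, Math. Surveys Monogr. 208, Amer. Math. Soc., 2015.
\bibitem{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks, link invariants and the multi-variable Alexander polynomial}, Algebr. Geom. Topol. 8 (2008).
\bibitem{Sak} M.~Sakuma, \emph{On strongly invertible knots}, in Algebraic and topological theories, Kinokuniya, 1986.
\bibitem{Sar} S.~Sarkar, \emph{Grid diagrams and the Ozsv\'ath--Szab\'o tau-invariant}, Math. Res. Lett. 18 (2011).
\bibitem{X1} Y.~Xiao, \emph{Real link Floer homology}, with an appendix joint with Z.~Li, arXiv:2604.21240.
\bibitem{X2} Y.~Xiao, \emph{More versions of real link Floer homology}, with an appendix joint with Z.~Li, arXiv:2609.24354.
\bibitem{Zem} I.~Zemke, \emph{Connected sums and involutive knot Floer homology}, Proc. Lond. Math. Soc. 119 (2019).
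\end{thebibliography}
\end{document}
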